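\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\def\R{\mathbb R}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large Acceleration Requires Momentum:\\ Memory Lower Bounds for Gradient Methods}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
Nesterov's method carries a momentum vector from one iteration to the next. We prove that a memory of nearly this size is unavoidable. Consider any nonlinear, randomized rule that forms a step from the current gradient, known to high but finite precision, and $S$ bits of state. If the rule attains the rate $O(1/k^2)$ at all iterations $k\le N$ for smooth convex functions in a sufficiently high dimension $d$, then $S=\Omega(d/\log^2N)$. Conversely, $O(d\log N)$ bits suffice. We also show that gradient correction cannot replace momentum. A method matching the final accuracy and the step lengths of Nesterov's method needs either $\Omega(d)$ bits about its past in a single step or a window of $\Omega(N)$ gradients. The proofs use a convex valley with many bends, in which all recent gradients are orthogonal to a direction of progress.

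\section{Introduction}

For smooth convex minimization, the method of \citet{nesterov83} improves the rate of gradient descent from $O(1/k)$ to $O(1/k^2)$. It adds two terms to the gradient step, a momentum term and a gradient correction. A long line of work asks what these terms accomplish, using differential equations and Lyapunov functions \citep{su16,shi22}. \citet{futan23} give sufficient conditions on the two terms for acceleration, and interpret them through a Hamiltonian with an explicit momentum variable. They leave open how far such conditions are necessary. The most basic form of this question is whether a momentum variable is needed at all.

The answer is not obvious, because stepsizes alone accelerate gradient descent. On quadratic functions, Chebyshev stepsizes give the full speedup \citep{young53}. On smooth convex functions, the silver schedule gives the exponent $p_0=\log_2(1+\sqrt2)$ at prescribed horizons \citep{ap25}, and a related schedule gives $2p_0/(1+p_0)$ at every iteration \citep{zhang25}. Recent lower bounds show that these exponents are optimal for schedules fixed in advance \citep{tsai26,machen26,jung26,yeliu26,jeong26}. However, \citet{div26} shows that adaptive or random stepsizes beat $p_0$. Such lower bounds therefore depend on the form of the algorithm, as do those for the heavy-ball method \citep{goujaud25,mazhang26}.

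The question also matters in large-scale learning, where a momentum vector takes as much space as the model. Many optimizers drop auxiliary vectors, or replace them by factored, sketched or low-rank statistics \citep{bernstein18,shazeer18,spring19,zhao24}. Their steps are generally not in the span of the observed gradients. Lower bounds for arbitrary algorithms with limited memory are known for nonsmooth problems \citep{ws19,marsden22,blanchard23,chenpeng23,menart26}. These concern superlinear memory and the complexity of cutting-plane methods, and do not separate gradient descent from Nesterov's method.

We study the size of the state directly and leave the update rule unrestricted. The paper makes three contributions.
\begin{itemize}
\item Any rule with Nesterov's rate at every iteration needs $\Omega(d/\log^2N)$ bits of state (Theorem~\ref{thm:state}). This is optimal up to logarithmic factors (Theorem~\ref{thm:upper}).
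\item With a much smaller state, the loss is polynomial: no rate $O(k^{-p})$ with $p>15/8$ holds at every iteration (Corollary~\ref{cor:rate}). This includes gradient descent with any adaptive or random stepsizes.
\item Under the step-length bound satisfied by Nesterov's method, access to $o(N)$ recent gradients does not remove the need for $\Omega(d)$ further bits (Theorem~\ref{thm:window}). This holds even if the whole history is stored.
\end{itemize}
Section~\ref{sec:interp} discusses what these results do and do not cover. Section~\ref{sec:outline} gives the construction and the main lemmas. Complete proofs are in the Supplement.

\textbf{Notation.}
The norm is Euclidean, and $a_+=\max(a,0)$. A function is $L$-smooth if its gradient is $L$-Lipschitz. We write $\mathcal F(L,R)$ for the convex $L$-smooth functions on $\R^d$ that have a minimizer of norm at most $R$, and $f^*$ for the minimum of $f$. All algorithms start at $x_0=0$. Constants in $O(\cdot)$ are absolute.

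\section{Acceleration with limited memory}

\subsection{Review of Nesterov's acceleration}

In the single-variable form used by \citet{futan23}, Nesterov's method with stepsize $h$ is
\begin{equation}\label{eq:nag}
x_{k+1}=x_k-h\nabla f(x_k)+\underbrace{\tfrac{k}{k+3}(x_k-x_{k-1})}_{\text{momentum}}
-\underbrace{\tfrac{k}{k+3}\,h\{\nabla f(x_k)-\nabla f(x_{k-1})\}}_{\text{gradient correction}}.
\end{equation}
For $h$ a suitable constant multiple of $1/L$, it satisfies
\begin{equation}\label{eq:A}
f(x_k)-f^*\le \frac{KLR^2}{k^2}\qquad(1\le k\le N)\tag{A}
\end{equation}
on $\mathcal F(L,R)$, with an absolute constant $K$. Its steps also shrink, so that
\begin{equation}\label{eq:B}
f(x_N)-f^*\le \frac{KLR^2}{N^2},\qquad \|x_k-x_{k-1}\|\le\frac{\sqrt K R}{k}\quad(1\le k\le N).\tag{B}
\end{equation}
In the Hamiltonian picture, \eqref{eq:A} controls the potential energy along the run. Condition \eqref{eq:B} controls the kinetic energy along the run and the potential energy only at the end. We treat these as two separate notions of acceleration.

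\subsection{Main results}

A \emph{$\nu$-oracle} for $f$ is a fixed map $x\mapsto(\tilde f(x),\tilde g(x))$ with
\[
|\tilde f(x)-f(x)|\le\nu LR^2,\qquad \|\tilde g(x)-\nabla f(x)\|\le\nu LR .
\]
Let $o_k=(\tilde f_k,\tilde g_k)$ be its answer at $x_k$. Let $\omega$ be a random seed that is independent of the problem and can be read at any time. We consider algorithms of the form
\begin{equation}\label{eq:method}
x_{k+1}=x_k-\sum_{i=0}^{m-1}h_{k,i}\,\tilde g_{k-i}+\Phi_k(s_k,o_k,\dots,o_{k-m+1},\omega),\qquad s_k\in\{0,1\}^S,
\end{equation}
where $m\ge1$ and terms with negative indices are omitted. The real coefficients $h_{k,i}$ may be any functions of $(o_0,\dots,o_k,\omega)$, and the memory needed to compute them is not counted. The maps $\Phi_k$ are arbitrary. We distinguish two ways of producing $s_k$.
\begin{itemize}
\item In an \emph{$S$-bit optimizer}, $m=1$, the state $s_0$ depends only on $\omega$, and $s_{k+1}=\Psi_k(s_k,o_k,\omega)$ for arbitrary maps $\Psi_k$.
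\item In an \emph{$(S,m)$-method}, $s_k$ is any function of $(o_0,\dots,o_k,\omega)$. Storage is unlimited, but each step uses only an $S$-bit summary of it, besides the last $m$ answers and the coefficients $h_{k,i}$.
\end{itemize}
All maps are Borel measurable and may depend on $d,N,L,R,K$ and $\nu$. An algorithm \emph{guarantees} \eqref{eq:A} or \eqref{eq:B} if that property holds with probability at least $9/10$ for every $f\in\mathcal F(L,R)$ and every $\nu$-oracle for $f$.

\begin{thm}\label{thm:state}
There is an absolute constant $c>0$ with the following property. Let $K\ge1$, $0<\nu\le1/2$, $N\ge K^8/c$ and $d\ge N^7\log(1/\nu)$. If an $S$-bit optimizer guarantees \eqref{eq:A}, then
\[
S\ \ge\ \frac{c\,d}{K^{13}\log^2N}.
\]
\end{thm}

Theorem~\ref{thm:state} makes no assumption on the length, direction or continuity of the steps. The oracle may be extremely accurate, since $\nu$ enters only through $\log(1/\nu)$. The next result allows a window of gradients and removes the logarithm.

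\begin{thm}\label{thm:window}
There is an absolute constant $c>0$ with the following property. Let $K\ge1$, $0<\nu\le1/2$, $N\ge1$ and $d\ge N^7\log(1/\nu)$. If an $(S,m)$-method guarantees \eqref{eq:B}, then
\[
S\ \ge\ \frac{c\,d}{K^4}\qquad\text{or}\qquad m\ \ge\ \frac{c\,N}{K^8}.
\]
\end{thm}

Because $K$ may grow with $N$, the theorems also rule out rates close to $1/k^2$.

\begin{cor}\label{cor:rate}
There is an absolute constant $c>0$ such that the following hold.
\begin{itemize}
\item[(i)] Let $N\ge1/c$, $0<\nu\le1/2$ and $d\ge N^7\log(1/\nu)$. An $S$-bit optimizer with $S\le d/N^2$ can guarantee \eqref{eq:A} only if $K\ge cN^{1/8}$.
\item[(ii)] Let $\Phi_k\equiv0$, let the oracle be exact, and let $d\ge6N$. A guarantee of \eqref{eq:A} with $m=1$ and $K\ge1$ requires $K\ge cN^{1/8}$. A guarantee of \eqref{eq:B} with $K\ge1$ requires $m\ge cN/K^8$.
\end{itemize}
\end{cor}

A bound $CLR^2/k^p$ for all $k\le N$, with $p\le2$, implies \eqref{eq:A} with $K=CN^{2-p}$. Hence the optimizers in (i), and gradient descent with any stepsize rule, have no dimension-free rate of this form with $p>15/8$.

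The last result shows that, for constant $K$, the threshold for $S$ is sharp up to logarithms and the threshold for $m$ is sharp up to a constant. It is a quantized version of the standard Lyapunov analysis.

\begin{thm}\label{thm:upper}
Let $N\ge2$ and $\nu\le1/(2N^2)$. There is a deterministic $S$-bit optimizer with $S=O(d\log N)$ that guarantees both \eqref{eq:A} and \eqref{eq:B} with $K=529$. The same iterates are produced by a $(0,N)$-method.
\end{thm}

\section{Interpretation and comparison}\label{sec:interp}

\textbf{Momentum and gradient correction.}
Deleting the momentum term from \eqref{eq:nag} leaves a $(0,2)$-method. By Theorem~\ref{thm:window}, no choice of the remaining coefficients restores \eqref{eq:B}, even a random choice or one that depends on the whole history. The same applies to extragradient methods, explicit Runge--Kutta discretizations of the gradient flow with a bounded number of stages, and momentum methods restarted every $o(N)$ iterations. In the Hamiltonian assisted gradient method of \citet{futan23}, the position $x\in\R^d$ is paired with a momentum $u\in\R^d$. Theorem~\ref{thm:state} shows that no nonlinear or randomized redesign can shrink $u$ to $o(d/\log^2N)$ bits while retaining \eqref{eq:A}.

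\textbf{Earlier lower bounds.}
For predetermined stepsizes, the exponents of \citet{yeliu26} and \citet{jeong26} are sharp and much stronger than $15/8$. Our results concern a far larger class of algorithms. We know of no published lower bound that excludes \eqref{eq:A} for this class, or even for adaptive scalar stepsizes. \citet{vernimmen26} study the number of vectors needed to implement a given linear method. Here we bound the memory of every method with a given guarantee.

\textbf{The model.}
The map $\Phi_k$ does not read $x_k$ directly. Some restriction of this kind is necessary, since a rule that reads $x_k$ exactly can hide its momentum in the low-order digits of $x_k$ (Supplement~\ref{sec:upper}). An $(S,m)$-method may read any $S$ bits about $x_k$. We use the finite precision of the oracle to prevent a similar encoding in the digits of its answers.

\textbf{What is not proved.}
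We do not treat a method that is accurate only at a prescribed final iteration and also takes arbitrarily long steps. For $m\ge2$ we need the step-length bound in \eqref{eq:B}. We make no claim that the powers of $K$, the exponent $15/8$, or the requirement on $d$ are sharp.

\section{Outline of the analysis}\label{sec:outline}

The hard function is a valley with a small slope and $r$ bends. Each bend introduces a chain of $\ell$ coordinates, which can be discovered only one at a time. Until the chain has been discovered, the wall at the bend exerts a constant force. We show that all gradients observed during this period are orthogonal to one vector close to the direction of the valley. An algorithm must then remember that direction or wait for about $\ell$ iterations.

Several ingredients are borrowed. Chains of coordinates and their random rotation come from \citet{nesterov18}, \citet{ws16} and \citet{carmon20}. \citet{jung26} use chains of one-sided Huber functions against stepsize schedules. The observation that a guarantee at every iteration limits long steps appears in \citet{ks24} and \citet{tsai26}. The new elements are the valley with saturated walls, the orthogonality relation \eqref{eq:orth}, and its use to bound memory.

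Rescaling $x$ and $f$, we take $L=16$ and $R=6$. Put $Q=KLR^2=576K$. Fix a sufficiently large absolute constant $A$, and assume $N\ge A^2Q^8$. Define
\begin{gather*}
r=\lceil AQ^6\rceil,\quad \ell=\lceil4N/r\rceil,\quad \Delta=1/r,\quad \varphi=(r\ell)^{-1/2},\quad P=\varphi\Delta/8,\quad \eta=N^{-2},\\
\gamma=2Q/N^2,\quad n_0=\lfloor\gamma^{-1/2}\rfloor,\quad k_0=\frac{n_0}{16Q},\quad D=\frac{288Q^2}{N},\quad \rho=30\sqrt Q\,(1+\log N).
\end{gather*}
Then $4N\le r\ell\le5N$ and $N/(3\sqrt Q)\le n_0\le N$. For large $A$, substitution gives
\begin{equation}\label{eq:par}
\begin{gathered}
\gamma\ell^2\le\Delta/8,\qquad 2\ell\eta\le P,\qquad \varphi\gamma\le\eta,\qquad n_0^{3/2}\eta\le1/4,\qquad \rho\le N^{1/4},\\
6\sqrt Q/k_0\le D\le\Delta/4,\qquad 2\Delta\le\ell D\le1440\,Q^2\Delta .
\end{gathered}
\end{equation}

\textbf{Step 1. Constructing the valley.}
Let $n=n_0+r\ell\le6N$. Split $y\in\R^n$ into a block $y_0\in\R^{n_0}$ and blocks $y_1,\dots,y_r\in\R^\ell$. Write $e_{j,i}$ for the coordinate vectors and $\mathbf 1_j=\sum_ie_{j,i}$. Set
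\[
u_0=\mathbf 1_0/\sqrt{n_0},\qquad u_j=u_{j-1}+\varphi\mathbf 1_j,\qquad \beta_j=\|u_j\|^2=1+j/r .
\]
Define affine functions by $t_0(y)=\ip{u_0}{y}-1$ and, for $1\le j\le r$,
\begin{equation}\label{eq:sigma}
\sigma_j=\frac{\beta_{j-1}}{\beta_j}\,t_{j-1}+\frac1{r\beta_j}\cdot\frac{\bar y_j}{\varphi},\qquad t_j=\sigma_j-\Delta,
\end{equation}
where $\bar y_j$ is the mean of block $j$. The two weights in \eqref{eq:sigma} sum to one. Also $\nabla\sigma_j=u_j/\beta_j$, so $\sigma_j$ is $1$-Lipschitz. It measures the distance traveled past bend $j$. Next define
\begin{align*}
z_{0,i}&=y_{0,i}-y_{0,i+1}-\eta &&(1\le i<n_0),\\
z_{j,1}&=\varphi t_{j-1}-y_{j,1}-\eta,\qquad z_{j,i}=y_{j,i-1}-y_{j,i}-\eta &&(1\le j\le r,\ 2\le i\le\ell),
\end{align*}
and the scalar $z_{r+1}=t_r-1$. Let $C_0$ and $C_{r+1}$ be nonnegative orthants, and let $C_j=\{p\ge0:\sum_ip_i\le P\}$ for $1\le j\le r$. The hard function is
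\begin{equation}\label{eq:F}
F(y)=-\gamma\sqrt{n_0}\,y_{0,1}+\sum_{j=0}^{r+1}H_j(z_j(y)),\qquad H_j(z)=\max_{p\in C_j}\Big\{\ip pz-\tfrac12\|p\|^2\Big\}.
\end{equation}
Each $H_j$ is nonnegative, convex and $1$-smooth, and its gradient is the projection onto $C_j$. Let $p_j(y)$ be the projection of $z_j(y)$, and let $a_{j,i}=\nabla z_{j,i}$. Then
\begin{equation}\label{eq:grad}
\nabla F=-\gamma\sqrt{n_0}\,e_{0,1}+\sum_{j,i}p_{j,i}\,a_{j,i}.
\end{equation}
We have $p_{j,i}=0$ whenever $z_{j,i}\le0$. For $1\le j\le r$, we have $\sum_ip_{j,i}=P$ whenever $\sum_i(z_{j,i})_+\ge P$. At $y=0$ all $z_{j,i}$ are negative, so $F(0)=0$.

\begin{lem}\label{lem:min}
(i) $F$ is convex and $12$-smooth, has a minimizer of norm at most $6$, and satisfies $F^*\ge-5\gamma$. Moreover, $F(y)-F^*\ge\gamma$ if $t_r(y)\le0$, and for every $y$,
\[
\|p_0(y)\|\le1/n_0+\sqrt{2(F(y)-F^*)}.
\]
(ii) For $1\le j\le r$ and $0\le\theta\le\Delta$, the function $F+\frac12(\sigma_j-\theta)_+^2$ has a minimizer $y^\circ$ with $\|y^\circ\|\le6$ and $\|y^\circ_j\|\le2\Delta$.
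\end{lem}

For $1\le j\le r$, let $w_j=\sum_{i=1}^\ell i\,e_{j,i}$ and $\hat w_j=w_j/\|w_j\|$. Put
\[
\lambda=\gamma\|w_j\|/P,\qquad v_j=u_j-\lambda\hat w_j .
\]
Since $\|w_j\|\le\ell^{3/2}$, we have $\lambda\le8\gamma\ell^2r^{3/2}\le400Q/\sqrt r$. For large $A$ this gives
\begin{equation}\label{eq:lambda}
\|v_j\|\le3,\qquad \lambda\ell D\le\Delta/100 .
\end{equation}
By construction, $\ip{a_{j',i}}{u_j}=0$ for $j'\le j$. Also $\ip{a_{j',i}}{w_j}$ equals $0$ for $j'<j$ and $-1$ for $j'=j$. Therefore any vector $b$ of the form \eqref{eq:grad} satisfies
\begin{equation}\label{eq:orth}
\ip b{v_j}=-\gamma+\frac\gamma P\sum_ip_{j,i}=0
\qquad\text{if }\ \sum_ip_{j,i}=P\ \text{ and }\ p_{j'}=0\text{ for all }j'>j .
\end{equation}

\textbf{Step 2. Hiding the valley.}
We round the multipliers in a way that preserves \eqref{eq:orth}. Let $\delta=P/\lceil4\sqrt nP/\nu\rceil$. In each block, define $\hat p_j$ by rounding the partial sums of $p_j$ down to multiples of $\delta$. Zero entries stay zero, a total of $P$ stays $P$, and each entry changes by less than $\delta$. Let $b(y)$ be \eqref{eq:grad} with $\hat p$ in place of $p$, and let $\hat F(y)$ be $F(y)$ rounded down to a multiple of $\nu$.

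Draw a $d\times n$ matrix $U$ with orthonormal columns from the Haar distribution, independently of $\omega$. Run the algorithm on
\[
F_U(x)=F(U^\T x)\quad\text{with the oracle}\quad x\mapsto\big(\hat F(U^\T x),\,Ub(U^\T x)\big).
\]
Write $y^k=U^\T x_k$ and $b_k=b(y^k)$.

\begin{lem}\label{lem:conc}
The map above is a $\nu$-oracle for $F_U$. If $d\ge N^7\log(1/\nu)$, there is a number $M\le dN^{-9/2}/16$ such that the following hold with probability at least $0.99$, for all $k\le N$ with $\max_{i<k}\|x_i\|\le N$.
\begin{itemize}
\item[(i)] If a coordinate vector $e$ is orthogonal to $b_0,\dots,b_{k-1}$, then $|\ip e{y^k}|\le2\sqrt{M/d}\,\|x_k\|$.
\item[(ii)] Let $a<k$, and suppose that $k=a+1$ or that the algorithm is an $S$-bit optimizer. If $v_j$ is orthogonal to all $b_i$ with $a-m<i<k$, then
\[
|\ip{v_j}{y^k-y^a}|\le6\sqrt{(M+S)/d}\;\|x_k-x_a\| .
\]
\end{itemize}
\end{lem}

\textbf{Step 3. Identifying the cost of passing a bend.}
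Call a run \emph{typical} if the conclusions of Lemma~\ref{lem:conc} hold, $\|x_k\|\le\rho$ for all $k\le N$, and at least one of \eqref{eq:A} and \eqref{eq:B} holds. For $1\le j\le r+1$, let $T_j$ be the first $k\le N$ with $t_{j-1}(y^k)>0$, or $\infty$ if there is none.

\begin{lem}\label{lem:run}
In a typical run, $k_0<T_1\le\dots\le T_{r+1}\le N$, and the following hold for $1\le j\le r$.
\begin{itemize}
\item[(i)] If $k<T_j$, then $\sigma_j(y^k)\le\Delta/4$. If $k\le T_j$, then $|y^k_{j,i}|\le\eta/2$ for all $i$.
\item[(ii)] If $T_j\le k<\min(T_j+\ell,T_{j+1})$ and $\sigma_j(y^k)\ge\Delta/4$, then $\ip{b_k}{v_j}=0$.
\end{itemize}
\end{lem}

Call bend $j$ \emph{quick} if $T_{j+1}<T_j+\ell$. Since $N\le r\ell/4$, at most $r/4$ bends of a typical run fail to be quick.

\begin{lem}\label{lem:cross}
In a typical run, let $j$ be quick and let $a$ be the first time with $\sigma_j(y^a)>\Delta/2$. Then $a\ge T_j$. If $\sigma_j(y^a)\le3\Delta/4$, there is $k$ with $a<k\le T_{j+1}$ such that $\ip{b_i}{v_j}=0$ for $a\le i<k$ and
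\begin{equation}\label{eq:cross}
\Delta/4\ \le\ |\ip{v_j}{y^k-y^a}|+\lambda\,|\ip{\hat w_j}{y^k-y^a}| .
\end{equation}
\end{lem}

\textbf{Step 4. Controlling long steps and completing the analysis.}
By Lemma~\ref{lem:conc}(ii), the first term in \eqref{eq:cross} is small unless $S$ is large. Under \eqref{eq:B}, the second term is small because the steps are short. Under \eqref{eq:A}, we use the following substitute for a step-length bound.

\begin{lem}\label{lem:over}
Suppose that the algorithm guarantees \eqref{eq:A}, and fix $U$. Let $q$ be a function on $\R^d$, let $\theta\ge q(0)$, and let $\psi\ge0$ be differentiable with $\psi(0)=0$. Suppose that
\[
\bar F=F_U+\psi+\tfrac12(q-\theta)_+^2\ \in\ \mathcal F(16,6).
\]
Say that $\theta$ is \emph{overshot} if, in the run on $F_U$, some $k$ with $1\le k\le N$ satisfies
\[
q(x_i)\le\theta\ \text{ and }\ \psi(x_i)=0\ \text{ for all }i<k,\qquad q(x_k)>\theta+6\sqrt Q/k .
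\]
Then $\theta$ is overshot with probability at most $1/10$.
\end{lem}

We apply the lemma to $\|x\|$, to $\sigma_j$, and to $|\ip{\hat w_j}{\cdot}|$. This bounds the iterates by $\rho$ and, for sufficiently many bends, makes the second term in \eqref{eq:cross} negligible. The first term must then be of order $\Delta$, which forces $S/d$ to be at least of order $(\Delta/\rho)^2$.

\section{Conclusion}

Known Lyapunov analyses show that one momentum vector is sufficient for acceleration. We have shown that, up to logarithmic factors, a memory of this size is also necessary for acceleration at every iteration. Under Nesterov's step-length bound, a short history of gradients is no substitute. It remains open to treat long steps with a guarantee only at the last iteration, to find the exact tradeoff between $S$, $m$ and the rate, and to obtain an analogue for strongly convex functions.

\clearpage
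\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\Large Supplementary Material}\end{center}

\section{Technical details in Section \ref{sec:outline}}

\subsection{Proof of Lemma \ref{lem:min}}

\textbf{Smoothness.}
The Jacobian $J$ of $y\mapsto(z_0,\dots,z_{r+1})$ is the sum of two matrices. The first is a block-diagonal difference matrix of norm at most $2$. The second has as its nonzero rows $\varphi u_{j-1}/\beta_{j-1}$ for $1\le j\le r$ and $u_r/\beta_r$, so its squared Frobenius norm is at most $r\varphi^2+1\le2$. Thus $\|J\|^2\le(2+\sqrt2)^2<12$, and $F$ is convex and $12$-smooth.

\textbf{Stationarity.}
We construct the minimizers in (i) and (ii) together. For (i), take $j=r$ and $\theta=1+\Delta$, so that the term $H_{r+1}$ of $F$ equals $\frac12(\sigma_j-\theta)_+^2$ and plays the role of the added penalty. Set
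\[
p^\circ_{0,i}=\frac{\gamma(n_0-i)}{\sqrt{n_0}},\qquad p^\circ_{j',i}=\frac{\gamma\varphi(\ell-i+1)}{\beta_{j'}}\quad(1\le j'\le j).
\]
By \eqref{eq:par}, $\sum_ip^\circ_{j',i}\le\gamma\varphi\ell^2\le P$, so $p^\circ_{j'}\in C_{j'}$. Comparing coefficients and using $\varphi^2\ell=\beta_{j'}-\beta_{j'-1}$ gives
\[
-\gamma\sqrt{n_0}\,e_{0,1}+\sum_ip^\circ_{0,i}a_{0,i}=-\gamma u_0,\qquad
\sum_ip^\circ_{j',i}a_{j',i}=\frac{\gamma u_{j'-1}}{\beta_{j'-1}}-\frac{\gamma u_{j'}}{\beta_{j'}} .
\]
These vectors sum to $-\gamma u_j/\beta_j$. The gradient of the penalty cancels this sum when $\sigma_j=\theta+\gamma$.

We therefore seek $y^\circ$ with $z_{j'}=p^\circ_{j'}$ for $0\le j'\le j$, with $\sigma_j=\theta+\gamma$, and with all blocks after $j$ equal to zero. Given the value of $t_0$, the equations for $z_0$ determine block $0$. The remaining equations $z_{j'}=p^\circ_{j'}$ successively give
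\[
y^\circ_{j',i}=\varphi t_{j'-1}-\epsilon_{j',i},\qquad 0\le\epsilon_{j',i}\le P+\ell\eta\le\varphi\Delta/4,
\]
where the $\epsilon_{j',i}$ do not depend on $t_0$. By \eqref{eq:sigma}, $\sigma_{j'}=t_{j'-1}-\xi_{j'}$ for constants $0\le\xi_{j'}\le\Delta/(4r)$. Hence exactly one value of $t_0$ gives $\sigma_j=\theta+\gamma$. For this value,
\begin{equation}\label{eq:tvals}
t_{j'-1}=\theta+\gamma+(j-j')\Delta+\sum_{i=j'}^j\xi_i\ \in[0,3]\qquad(1\le j'\le j).
\end{equation}
In case (ii), $t_j\le\gamma$, and \eqref{eq:sigma} gives $t_{j'}\le\gamma$ for all $j'\ge j$. Since $\varphi\gamma\le\eta$ and $\gamma<1$, all entries of $z_{j'}$ with $j'>j$ are nonpositive, and the corresponding multipliers vanish. In both cases $y^\circ$ is stationary, hence a minimizer.

\textbf{Size of the minimizer.}
By \eqref{eq:tvals}, the entries of blocks $1,\dots,r$ have absolute value at most $3\varphi$. Their squares sum to at most $9$. In block $0$, we have $1\le\ip{u_0}{y^\circ}\le4$, and any two entries differ by at most $\gamma n_0^{3/2}/2+n_0\eta\le n_0^{-1/2}$. Thus $\|y^\circ_0\|^2\le17$ and $\|y^\circ\|\le6$. Also $y^\circ_{0,1}\le5/\sqrt{n_0}$, which gives $F^*\ge-5\gamma$ in case (i). In case (ii), $0\le t_{j-1}\le2\Delta$, so $\|y_j^\circ\|\le2\Delta\varphi\sqrt\ell\le2\Delta$.

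\textbf{Objective gap.}
In case (i), put $p^\circ_{r+1}=\gamma$. Since the $z_j$ are affine and $\nabla F(y^\circ)=0$,
\[
F(y)-F^*=\sum_{j=0}^{r+1}\Big\{H_j(z_j(y))-H_j(p^\circ_j)-\ip{p^\circ_j}{z_j(y)-p^\circ_j}\Big\}.
\]
Every summand is nonnegative by convexity. If $t_r(y)\le0$, then $z_{r+1}\le-1$, and the last summand equals $\gamma^2/2-\gamma z_{r+1}\ge\gamma$. The first summand is at least $\frac12\|p_0(y)-p^\circ_0\|^2$, because $H_0$ is convex and $1$-smooth. Finally, $\|p^\circ_0\|\le\gamma n_0\le1/n_0$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:conc}}

There are $n$ multipliers and $\|J\|\le4$, so $\|b-\nabla F\|\le4\sqrt n\,\delta\le\nu$. Also $|\hat F-F|\le\nu$. This proves the first assertion.

Let $\Gamma$ be the set of values of $(\hat F(y),b(y))$ for $\|y\|\le N$. For such $y$, each multiplier is at most $4N$, and $|F(y)|\le9N^2$. Since $\log(1/\delta)=O(\log(N/\nu))$, we have $\log|\Gamma|=O(N\log(N/\nu))$. Put $M=\log(2400N^3|\Gamma|^N)$. Then $M=O(N^2\log(N/\nu))$, so $M\le dN^{-9/2}/16$ when $A$ is large.

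We use the spherical cap bound \citep[Lemma~2.2]{ball97}: if $\zeta$ is uniform on the unit sphere of $\R^{d'}$, then $\Pr(|\zeta_1|>t)\le2e^{-d't^2/2}$. Fix a subspace $V\subset\R^n$ and a unit vector $v\perp V$. Let $Z\in\R^d$ be any function of the restriction of $U$ to $V$, and let $Z^\perp$ be its projection onto $(UV)^\perp$. Given that restriction, $Uv$ is uniform on the unit sphere of $(UV)^\perp$, whose dimension is at least $d-n\ge d/2$. Hence
\begin{equation}\label{eq:cap}
\Pr\big(|\ip{Uv}{Z}|>t\|Z^\perp\|\big)\le2e^{-dt^2/4}.
\end{equation}

Condition on $\omega$. For (i), fix $k$, a list of $k$ elements of $\Gamma$, and a coordinate vector $e$ orthogonal to the span $V$ of the vectors in the list. Let $Z$ be the iterate that the algorithm produces when it is fed this list, with the vectors multiplied by $U$. Then $Z$ depends on $U$ only through its restriction to $V$. There are at most $e^M/400$ choices. Applying \eqref{eq:cap} with $t=2\sqrt{M/d}$ to all of them gives a failure probability of at most $1/200$. The actual run is one of these choices, which proves (i).

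For (ii), fix $a$, $k$, $j$, a value of $s_a$, and a list of elements of $\Gamma$ for the times $a-m<i<k$. Suppose that the span $V$ of the vectors in the list is orthogonal to $v_j$. These data and the restriction of $U$ to $V$ determine $Z=\sum_{i=a}^{k-1}\Phi_i$. This is immediate if $k=a+1$. For an $S$-bit optimizer, it holds because the later states are generated from $s_a$ by the maps $\Psi_i$. There are at most $2^Se^M/400$ choices. Applying \eqref{eq:cap} with $v=v_j/\|v_j\|$ and $t=2\sqrt{(M+S)/d}$ gives a failure probability of at most $1/200$.

In the actual run, \eqref{eq:method} shows that $x_k-x_a-Z\in UV$, whatever the coefficients $h_{i,i'}$ are. Therefore $\ip{Uv_j}{x_k-x_a}=\ip{Uv_j}Z$ and $\|Z^\perp\|\le\|x_k-x_a\|$. Since $\|v_j\|\le3$, (ii) follows. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:run}}

Say that a coordinate is \emph{unseen} at time $k$ if it vanishes in $b_0,\dots,b_{k-1}$. By Lemma~\ref{lem:conc}(i), an unseen coordinate of $y^k$ has absolute value at most $2\sqrt{M/d}\,\rho\le\eta/2$.

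\textbf{Later blocks are inactive.}
Fix $1\le j\le r+1$. We show by induction on $k<T_j$ that $p_{j'}(y^k)=0$ for all $j'\ge j$. The vectors $a_{j',i}$ with $j'<j$ are supported in blocks before $j$. So the induction hypothesis implies that blocks $j,\dots,r$ are unseen at time $k$. Since $t_{j-1}(y^k)\le0$, for $j\le r$ equation \eqref{eq:sigma} gives
\[
\sigma_j(y^k)\le\eta/(2\varphi)\le\Delta/4,
\]
and thus $t_j(y^k)<0$. Repeating this argument gives $t_{j'}(y^k)\le0$ for all $j'\ge j-1$. All entries of $z_{j'}(y^k)$ with $j'\ge j$ are then nonpositive, which completes the induction. This also proves (i) and the ordering of the $T_j$.

\textbf{One coordinate is revealed per iteration.}
Put $T_0=0$ and fix $0\le j\le r$ with $T_j<\infty$. Before time $T_{j+1}$, the block-$j$ entries of $b_k$ come only from $\hat p_j$ and, when $j=0$, from the linear term of $F$. An entry of $z_j$ that compares two adjacent coordinates is nonpositive if both are unseen. So if only the first $i$ coordinates of block $j$ have been seen, the next answer involves at most the first $i+1$. By induction,
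\begin{equation}\label{eq:unseen}
|y^k_{j,i}|\le\eta/2\qquad\text{for }k\le\min(N,T_{j+1})\text{ and }i>k-T_j .
\end{equation}

\textbf{Saturation.}
Let $k$ be as in (ii), and let $W=\sum_i(z_{j,i}(y^k))_+$. By \eqref{eq:unseen}, $y^k_{j,\ell}\le\eta/2$. Telescoping the entries of $z_j$ shows that $\varphi t_{j-1}(y^k)$ and every $y^k_{j,i}$ are at most $W+\ell\eta+\eta/2\le W+P$. By \eqref{eq:sigma},
\[
2P=\varphi\Delta/4\le\varphi\sigma_j(y^k)\le W+P .
\]
Hence $W\ge P$, so $\sum_i\hat p_{j,i}=P$. The later multipliers vanish because $k<T_{j+1}$. Now \eqref{eq:orth} gives (ii).

\textbf{The first bend is reached late.}
Let $1\le k\le\min(k_0,T_1)$. We claim that
\begin{equation}\label{eq:stall}
\ip{u_0}{y^k}\le2\sqrt{Qk/n_0}+2n_0^{3/2}\eta .
\end{equation}
Under \eqref{eq:A}, Lemma~\ref{lem:min}(i) gives $k\|p_0(y^k)\|\le1+\sqrt{2Q}\le2\sqrt Q$. By \eqref{eq:unseen} and telescoping, $y^k_{0,i}\le\sqrt k\,\|p_0(y^k)\|+(k+1)\eta$ for $i\le k$. The other entries of block $0$ are at most $\eta/2$. Summing the entries gives \eqref{eq:stall}.

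Under \eqref{eq:B}, the step $y^i-y^{i-1}$ has norm at most $\sqrt Q/i$. By \eqref{eq:unseen}, its block-$0$ entries after the $i$th are at most $\eta$ in absolute value. Its inner product with $u_0$ is thus at most $\sqrt{Q/(in_0)}+\sqrt{n_0}\,\eta$. Summing over $i\le k$ again gives \eqref{eq:stall}.

The right side of \eqref{eq:stall} is at most $1$, so $t_0(y^k)\le0$. Since also $t_0(y^0)=-1$, we conclude that $T_1>k_0$.

Finally, either guarantee gives $F(y^N)-F^*\le Q/N^2<\gamma$. By Lemma~\ref{lem:min}(i), $t_r(y^N)>0$, so $T_{r+1}\le N$. \hfill$\Box$

\subsection{Proofs of Lemmas \ref{lem:cross} and \ref{lem:over}}

\textbf{Proof of Lemma \ref{lem:cross}.}
The time $T_{j+1}$ is the first at which $\sigma_j>\Delta$. So $a$ exists and $a\le T_{j+1}$, while $a\ge T_j$ by Lemma~\ref{lem:run}(i). If $\sigma_j(y^a)\le3\Delta/4$, then $a<T_{j+1}$. Let $k\le T_{j+1}$ be the first time after $a$ with $\sigma_j(y^k)\notin[\Delta/4,\Delta]$. Since $j$ is quick, Lemma~\ref{lem:run}(ii) applies at every time $a\le i<k$. Moreover,
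\[
\Delta/4\le|\sigma_j(y^k)-\sigma_j(y^a)|\le|\ip{u_j}{y^k-y^a}| .
\]
Substituting $u_j=v_j+\lambda\hat w_j$ gives \eqref{eq:cross}. \hfill$\Box$

\medskip\noindent\textbf{Proof of Lemma \ref{lem:over}.}
Add the exact value and gradient of $\bar F-F_U$ to the oracle for $F_U$. The result is a $\nu$-oracle for $\bar F$. The function $\bar F-F_U$ is nonnegative and differentiable, so its gradient vanishes wherever its value does. If $\theta$ is overshot at time $k$, the runs on $F_U$ and $\bar F$ with the same seed therefore have the same iterates $x_0,\dots,x_k$. Since $\min\bar F\le\bar F(0)=0$ and $F^*\ge-5\gamma$,
\[
\bar F(x_k)-\min\bar F>\frac{18Q}{k^2}-\frac{10Q}{N^2}>\frac Q{k^2}.
\]
So \eqref{eq:A} fails for $\bar F$, which has probability at most $1/10$. \hfill$\Box$

\section{Proofs of the lower bounds}

\subsection{Proof of Theorem \ref{thm:state}}

For small $c$, the assumption $N\ge K^8/c$ implies $N\ge A^2Q^8$, so the construction applies. We use Lemma~\ref{lem:over} in three ways. Each use adds at most two convex $1$-smooth penalties to $F_U$, so $\bar F$ is $16$-smooth.

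When the lemma applies to every $\theta$ in an interval $I$, Fubini's theorem shows that the set of overshot thresholds in $I$ has expected Lebesgue measure at most $|I|/10$. We combine this with the following observation. If $\psi(x_i)=0$ for all $i<k$, then the thresholds that are first exceeded at time $k$ and are not overshot lie in an interval of length $6\sqrt Q/k$.

\textbf{Bounded iterates.}
Take $q(x)=\|x\|$, $\psi=0$ and $I=[\rho/2,\rho]$. The penalty vanishes at the minimizer from Lemma~\ref{lem:min}(i), so $\bar F\in\mathcal F(16,6)$. By Markov's inequality, with probability at least $4/5$ the overshot set has measure less than $\rho/4$. On this event $\|x_k\|\le\rho$ for all $k\le N$. Otherwise every threshold in $I$ would be exceeded, giving the contradiction
\[
\rho/2\le\rho/4+\sum_{k=1}^N6\sqrt Q/k\le\rho/4+\rho/5 .
\]

\textbf{Regular bends.}
Fix $1\le j\le r$. First take $q(x)=\sigma_j(U^\T x)$, $\psi=0$ and $\theta=\Delta/2$. By Lemma~\ref{lem:min}(ii), $\bar F\in\mathcal F(16,6)$. So this threshold is overshot with probability at most $1/10$.

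Next take
\[
q(x)=|\ip{\hat w_j}{U^\T x}|,\qquad \psi(x)=\tfrac12(\sigma_j(U^\T x)-\Delta)_+^2,\qquad I=[\ell D,4\ell D].
\]
The minimizer of $F_U+\psi$ from Lemma~\ref{lem:min}(ii) satisfies $q\le2\Delta\le\ell D$, so it also minimizes $\bar F$. The overshot set in $I$ thus has measure at least $2\ell D$ with probability at most $3/20$.

Call $j$ \emph{regular} if neither of these two events occurs. Each bend is irregular with probability at most $1/4$. By Markov's inequality, fewer than $3r/4$ bends are irregular with probability at least $2/3$.

\textbf{Conclusion.}
The conclusions of Lemma~\ref{lem:conc}, property \eqref{eq:A} for $F_U$, the bound on the iterates, and the bound on the number of irregular bends fail with total probability at most $0.01+0.1+0.2+1/3<1$. Fix a realization of $(U,\omega)$ in which all four hold. The run is typical, and some bend $j$ is both quick and regular.

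Let $a$ be as in Lemma~\ref{lem:cross}. Since $a\ge T_j>k_0$, regularity gives
\[
\sigma_j(y^a)\le\Delta/2+6\sqrt Q/a\le\Delta/2+D\le3\Delta/4 .
\]
So Lemma~\ref{lem:cross} provides a time $k\le T_{j+1}$ for which \eqref{eq:cross} holds.

We claim that $|\ip{\hat w_j}{y^i}|\le4\ell D$ for all $i\le T_{j+1}$. For $i\le T_j$, Lemma~\ref{lem:run}(i) gives the bound $\sqrt\ell\,\eta/2\le\ell D$. If the claim failed, every threshold in $[\ell D,4\ell D]$ would be first exceeded at one of the fewer than $\ell$ times in $(T_j,T_{j+1}]$. Before these times $\psi$ vanishes, and each of them accounts for a set of non-overshot thresholds of measure at most $D$. Regularity would then give $3\ell D<2\ell D+\ell D$, a contradiction.

Now apply Lemma~\ref{lem:conc}(ii) with $m=1$ and $\|x_k-x_a\|\le2\rho$. By \eqref{eq:cross} and \eqref{eq:lambda},
\begin{equation}\label{eq:final1}
\Delta/4\le12\rho\sqrt{(M+S)/d}+8\lambda\ell D\le12\rho\sqrt{(M+S)/d}+0.08\,\Delta .
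\end{equation}
Hence $(M+S)/d\ge(100r\rho)^{-2}$. Since $r\rho\le N^{5/4}$ and $M/d\le N^{-9/2}$, the term $M/d$ is at most half of this bound. Therefore $S\ge d/(2\cdot10^4\,r^2\rho^2)$. As $r^2\rho^2=O(K^{13}\log^2N)$, the theorem follows. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:window}}

If $N<A^2Q^8$, then $m\ge1\ge cN/K^8$ for small $c$. If $mD>\Delta/4$, then $m>N/(1152\,Q^2r)\ge cN/K^8$. So assume $N\ge A^2Q^8$ and $mD\le\Delta/4$.

With positive probability, both \eqref{eq:B} and the conclusions of Lemma~\ref{lem:conc} hold. Then $\|x_k\|\le\sqrt Q(1+\log N)\le\rho$, so the run is typical. Every step $x_i-x_{i-1}$ with $i\ge T_1$ has length at most $\sqrt Q/k_0\le D$.

Choose a quick bend $j$, and let $a$ be as in Lemma~\ref{lem:cross}. Then $\sigma_j(y^a)\le\Delta/2+D\le3\Delta/4$, so that lemma provides a time $k$ with $k-a\le\ell$ for which \eqref{eq:cross} holds.

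We next check the answers in the window before time $a$. Whenever $\sigma_j(y^i)>\Delta/4$, Lemma~\ref{lem:run}(i) gives $i\ge T_j\ge T_1$, and therefore $\sigma_j(y^{i-1})\ge\sigma_j(y^i)-D$. By backward induction from $a$,
\[
\sigma_j(y^{a-i})>\Delta/2-iD\ge\Delta/4\quad\text{and}\quad a-i\ge T_j\qquad(0\le i<m).
\]
Together with Lemmas~\ref{lem:run}(ii) and \ref{lem:cross}, this gives $\ip{b_i}{v_j}=0$ for all $a-m<i<k$.

Apply Lemma~\ref{lem:conc}(ii) separately to each of the at most $\ell$ steps from $a$ to $k$. By \eqref{eq:cross}, \eqref{eq:par} and \eqref{eq:lambda},
\begin{equation}\label{eq:final2}
\Delta/4\le\Big(6\sqrt{(M+S)/d}+\lambda\Big)\ell D\le8640\,Q^2\Delta\sqrt{(M+S)/d}+\Delta/100 .
\end{equation}
Thus $(M+S)/d\ge(36000\,Q^2)^{-2}$. Since $M/d\le N^{-9/2}$ and $N\ge A^2Q^8$, we obtain $S\ge cd/K^4$. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor:rate}}

Let $c_1\le1$ be the constant in Theorem~\ref{thm:state}. For (i), suppose that $K\le(c_1N)^{1/8}$. We may increase $K$ to $(c_1N)^{1/8}$, which is at least $1$ for large $N$. Theorem~\ref{thm:state} then gives $S\ge c_1d/(N^{13/8}\log^2N)$. This exceeds $d/N^2$ for large $N$.

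For (ii), fix any $U$, which is possible since $d\ge6N\ge n$, and use the exact oracle $b=\nabla F$. When $\Phi_k\equiv0$, the iterate $x_k$ lies in the span of the previous answers, and $x_k-x_a$ lies in the span of the answers at times $a-m<i<k$. So both conclusions of Lemma~\ref{lem:conc} hold surely, with right sides equal to zero. Rounding and the lower bound on $d$ were used only in that lemma. The remaining arguments give \eqref{eq:final1} and \eqref{eq:final2} without the square-root terms, and these inequalities are false. Hence \eqref{eq:A} with $m=1$ requires $N<A^2Q^8$, while \eqref{eq:B} requires $N<A^2Q^8$ or $mD>\Delta/4$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

The argument is the usual Lyapunov analysis \citep{su16,futan23}, with errors handled as in \citet{schmidt11}. The notation in this section is separate from that of the hard function. Take $L=R=1$, and let $x^*$ be a minimizer with $\|x^*\|\le1$. Round $\tilde g_k$ to the nearest point $\hat g_k$ of the lattice $\Lambda=(N^2\sqrt d)^{-1}\mathbb Z^d$. With $g_k=\nabla f(x_k)$, we have $\|\hat g_k-g_k\|\le\varepsilon:=N^{-2}$.

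Let $\alpha_k=(k+1)/8$ and $B_k=\sum_{i\le k}\alpha_i=(k+1)(k+2)/16$, with $B_{-1}=0$. Starting from $x_0=y_0=z_0=0$, define
\[
y_{k+1}=x_k-\hat g_k,\qquad z_{k+1}=z_k-\alpha_k\hat g_k,\qquad x_{k+1}=\frac{B_ky_{k+1}+\alpha_{k+1}z_{k+1}}{B_{k+1}} .
\]

\textbf{Objective gap.}
Put $V_k=B_{k-1}(f(y_k)-f^*)+\frac12\|z_k-x^*\|^2$, so that $V_0\le1/2$. We have $\alpha_k(z_k-x^*)=\alpha_k(x_k-x^*)+B_{k-1}(x_k-y_k)$ and $\alpha_k^2\le B_k/4$. Expanding $\|z_{k+1}-x^*\|^2$ and using convexity gives
\begin{equation}\label{eq:lyap}
B_k(f(x_k)-f^*)+\tfrac12\|z_{k+1}-x^*\|^2\le V_k+\alpha_k\varepsilon\sqrt{2V_k}+\tfrac14B_k(\|g_k\|^2+\varepsilon^2).
\end{equation}
Smoothness gives $f(y_{k+1})\le f(x_k)-\frac12\|g_k\|^2+\frac12\varepsilon^2$. Hence $V_{k+1}\le V_k+\alpha_k\varepsilon\sqrt{2V_k}+B_k\varepsilon^2$. Since $B_N\le3N^2/8$, induction shows that for $k\le N$,
\[
V_k+\alpha_k\varepsilon\sqrt{2V_k}+B_k\varepsilon^2\le\tfrac12+\sum_{i\le k}(2\alpha_i\varepsilon+B_i\varepsilon^2)\le2 .
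\]
Using $\|g_k\|^2\le2(f(x_k)-f^*)$ in \eqref{eq:lyap} now gives $f(x_k)-f^*\le4/B_k\le64/k^2$.

\textbf{Step lengths.}
We have $\|z_k-x^*\|\le2$ and $\|y_{k+1}-x^*\|\le\|x_k-x^*\|+\varepsilon$. Hence $\|x_k-x^*\|\le2+k\varepsilon\le3$. For $k<N$, we also have $\|\hat g_k\|\le\sqrt{8/B_k}+\varepsilon\le13/(k+1)$. Therefore
\[
\|x_{k+1}-x_k\|\le\|\hat g_k\|+\frac{2}{k+3}\|z_{k+1}-x_k\|\le\frac{23}{k+1}.
\]
So \eqref{eq:A} and \eqref{eq:B} hold with $K=23^2=529$.

\textbf{State.}
The momentum vector $W_k=B_k(z_k-x_k)$ satisfies $W_0=0$ and
\[
W_{k+1}=W_k+B_k(1-\alpha_k)\hat g_k,\qquad x_{k+1}=x_k-\hat g_k+\frac{\alpha_{k+1}}{B_kB_{k+1}}W_{k+1}.
\]
It lies in $\Lambda/128$ and has norm at most $5B_k\le2N^2$. By a volume comparison, there are at most $(O(N^4))^d$ such vectors. So $W_k$ can be stored exactly in $O(d\log N)$ bits. It can also be recomputed from all previous answers, which gives a $(0,N)$-method. \hfill$\Box$

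\medskip
Finally, we justify the remark in Section~\ref{sec:interp} about reading the iterate. The vector $B_kx_k$ lies in $\Lambda/64$, and $W_k$ takes finitely many values. A rule with exact access to its query point can query $x_k+\xi_k$, where $\xi_k$ is an arbitrarily small vector encoding $W_k$. It recovers $x_k$ by rounding and $W_k$ from the remainder. The displacement $\xi_k$ adds an arbitrarily small error to the gradient and the objective value. Such a rule is accelerated with no separate state, because its momentum is stored in the iterate.

\end{document}
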